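\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\uin}[1]{|\!|\!|#1|\!|\!|}

\title[Tight no-dimensional colorful Fingerhut theorem]{Tight no-dimensional colorful Fingerhut theorem and the distance between normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the no-dimensional colorful Fingerhut problem. Given $n$ red and $n$ blue points in a Euclidean space of any dimension, take a red-blue perfect matching of maximum total length. We prove that some point $o$ satisfies
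\[
|a-o|+|b-o|\le \sqrt2\,|a-b|
\]
for every edge $ab$ of the matching. The constant is optimal, and the statement was previously known in the plane. We also find the optimal constant for matchings maximizing the sum of the $p$-th powers of the lengths, for every $0<p\le2$.

As an application, we bound the distance between two normal matrices in terms of their eigenvalues. We extend the inequality of Omladi\v{c} and \v{S}emrl, with its sharp constant $\sqrt2$, from the operator norm to all Ky Fan and Orlicz norms. With the constant $2^{3/4}$, one pairing of the eigenvalues serves all unitarily invariant norms at once.
\end{abstract}

\maketitle

\section{Introduction}

In 1995, Andy Fingerhut~\cite{Epp} asked whether \textit{for every perfect matching of maximum total length on an even set of points in the plane, there is a point $o$ with $|a-o|+|b-o|\le\frac{2}{\sqrt3}|a-b|$ for all its edges $ab$}. The question comes from network design, where $o$ is a hub through which every pair can be routed with a small detour. It is also a question of Tverberg type, as it asks for a common point of ellipses whose foci are the matched pairs. Bereg \textit{et al.}~\cite{Bereg} obtained the factor $\sqrt2$ by showing that the disks having the edges as diameters share a point. Barabanshchikova and Polyanskii~\cite{BP} then answered the question affirmatively.

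We are concerned with the colorful version. Let $a_1,\dots,a_n$ be red points and $b_1,\dots,b_n$ be blue points of a Euclidean space; repetitions are allowed. For $p>0$, we call the matching $a_1b_1,\dots,a_nb_n$ \emph{$p$-maximal} if
\[
\sum_{1\le i\le n}|a_i-b_i|^p\ \ge\ \sum_{1\le i\le n}|a_i-b_{\sigma(i)}|^p
\qquad\text{for every permutation }\sigma .
\]
A $1$-maximal matching is called a \emph{max-sum red-blue matching}. Its diametral disks need not have a common point~\cite{Bereg}. Nevertheless, P\'erez-Lantero and Seara~\cite{PLS} proved the following.

\begin{prp}[Planar colorful Fingerhut theorem]\label{prp:planar}
For every max-sum red-blue matching in the plane, there is a point $o$ such that $|a_i-o|+|b_i-o|\le\sqrt2\,|a_i-b_i|$ for all $i$.
\end{prp}

In the plane, Helly's theorem reduces such a statement to three edges. No such reduction is available when the dimension is unbounded. The no-dimensional colorful Fingerhut problem is listed as Open Problem~16 in Polyanskii's survey~\cite{Pol}. We consider it in the following form.

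\begin{problem}\label{prob:fingerhut}
Find the least $\alpha$ such that every max-sum red-blue matching, in a Euclidean space of any dimension, admits a point $o$ with $|a_i-o|+|b_i-o|\le\alpha\,|a_i-b_i|$ for all $i$.
\end{problem}

Our main result says that the dimension costs nothing.

\begin{thm}\label{thm:main}
For every max-sum red-blue matching $a_1b_1,\dots,a_nb_n$ in a Euclidean space, there is a point $o$ such that
\[
|a_i-o|+|b_i-o|\le\sqrt2\,|a_i-b_i|,\qquad 1\le i\le n .
\]
The constant $\sqrt2$ cannot be decreased in any dimension $d\ge2$.
\end{thm}

This is the case $p=1$ of the next theorem.

\begin{thm}\label{thm:powers}
Let $0<p\le2$. For every $p$-maximal matching $a_1b_1,\dots,a_nb_n$ in a Euclidean space, there is a point $o$ such that
\begin{equation}\label{eq:powers}
|a_i-o|^p+|b_i-o|^p\le 2^{1-p/2}\,|a_i-b_i|^p,\qquad 1\le i\le n .
\end{equation}
For each such $p$, the constant cannot be decreased in any dimension $d\ge2$.
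\end{thm}

For $p=2$, inequality~\eqref{eq:powers} says that the diametral balls of the edges share a point. This case is due to Huemer, P\'erez-Lantero, Seara, and Silveira~\cite{HPSS} in the plane, and to Pirahmad, Polyanskii, and Vasilevskii~\cite{PPV} in general. For $p<1$, the sets defined by~\eqref{eq:powers} need not be convex. For $p>2$, the inequality is false; see Remark~\ref{rem:range}.

\smallskip

Our second group of results concerns matrices. Let $A$ and $B$ be normal $n\times n$ matrices with eigenvalues $a_1,\dots,a_n$ and $b_1,\dots,b_n$, regarded as red and blue points of $\C$. For a permutation $\sigma$, put
\[
D_\sigma=\operatorname{diag}\bigl(a_1-b_{\sigma(1)},\dots,a_n-b_{\sigma(n)}\bigr).
\]
Given a unitarily invariant norm $\uin{\cdot}$, one asks for a constant $c$, independent of $A$, $B$, and $n$, such that
\begin{equation}\label{eq:matrix}
\uin{A-B}\le c\,\max_\sigma\uin{D_\sigma}.
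\end{equation}
One may take $c=1$ for the Frobenius norm~\cite{HW}. One may also take $c=1$ for every such norm if $A$ and $B$ are Hermitian~\cite[Chapters~III and~IV]{Bha}, so splitting into real and imaginary parts always gives $c=2$. For the operator norm, Omladi\v{c} and \v{S}emrl~\cite{OS} found the optimal constant $c=\sqrt2$, confirming a conjecture of Ando and Bhatia~\cite{AB}. We extend their theorem to the other singular values.

\begin{thm}\label{thm:kyfan}
Let $A$ and $B$ be normal $n\times n$ matrices, let $1\le k\le n$, and let $\varphi\colon[0,\infty)\to\R$ be nondecreasing and convex. Then
\[
\sum_{1\le l\le k}\varphi\bigl(s_l(A-B)\bigr)\le\max_\sigma\sum_{1\le l\le k}\varphi\bigl(\sqrt2\,s_l(D_\sigma)\bigr).
\]
In particular, \eqref{eq:matrix} holds with $c=\sqrt2$ for all Ky Fan norms and all Orlicz norms. For the Ky Fan $k$-norm, this constant is optimal whenever $n\ge2k$.
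\end{thm}

Here the best permutation depends on $k$, so Ky Fan's dominance principle does not apply. At the price of a larger constant, we can remove this dependence.

\begin{thm}\label{thm:allnorms}
Let $A$ and $B$ be normal $n\times n$ matrices, and let $\sigma$ maximize $\sum_i|a_i-b_{\sigma(i)}|^4$. Then every unitarily invariant norm satisfies
\[
\uin{A-B}\le 2^{3/4}\,\uin{D_\sigma}.
\]
\end{thm}

Thus the best constant in~\eqref{eq:matrix} that is valid for all norms lies between $\sqrt2$ and $2^{3/4}<1.682$. We have not been able to close this gap.

\begin{problem}
Does~\eqref{eq:matrix} hold with $c=\sqrt2$ for every unitarily invariant norm?
\end{problem}

Section~\ref{sec:idea} describes the plan of the proof. Section~\ref{sec:balls} contains the geometric tools, which concern two families of balls. Theorems~\ref{thm:main} and~\ref{thm:powers} are proved in Section~\ref{sec:matchings}, and Theorems~\ref{thm:kyfan} and~\ref{thm:allnorms} in Section~\ref{sec:matrices}.

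\subsection*{Notation}
We write $|x|$ for the Euclidean norm and $\Delta_m$ for the set of probability vectors in $\R^m$. All point sets are finite, so we assume that the ambient space is finite-dimensional. The results pass to a Hilbert space by taking the linear span.

The singular values of a matrix $T$ are $s_1(T)\ge\dots\ge s_n(T)$. Its \emph{Ky Fan $k$-norm} is $\|T\|_{(k)}=s_1(T)+\dots+s_k(T)$. Given a nonzero nondecreasing convex function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, the \emph{Orlicz norm} of $T$ is the infimum of all $c>0$ such that $\sum_l\psi(s_l(T)/c)\le1$.

\section{General idea behind the proof}\label{sec:idea}

We explain the argument for $p=1$.

\medskip
\noindent\textbf{From a matching to balls.}
By linear programming duality, a max-sum red-blue matching comes with numbers $u_i,v_j\ge0$ such that $|a_i-b_j|\le u_i+v_j$, with equality on the edges of the matching. Draw a red ball of radius $\sqrt2\,u_i$ around $a_i$ and a blue ball of radius $\sqrt2\,v_j$ around $b_j$. The squared distance between a red center and a blue center is then at most the sum of the squared radii. This quadratic condition survives averaging over each color.

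\medskip
\noindent\textbf{The functional locating the point.}
For each edge, we form a weighted sum of the powers of a point with respect to its two balls. The weights are chosen so that this sum is nonpositive only inside the required ellipsoid. We then minimize the largest of these sums and examine the balancing condition at the minimizer. This way of finding a common point of balls is due to Pirahmad, Polyanskii, and Vasilevskii~\cite{PPV}; Barabanshchikova, Ivanov, and Polyanskii~\cite{BIP} use it with the maximum of powers for any number of colors.

\medskip
\noindent\textbf{Balancing the two colors.}
For $p=2$ all the weights are equal. In our case they are not, and averaging works directly only if the total red weight equals the total blue weight. However, the dual solution is not unique: we may add a number $t$ to every $u_i$ and subtract it from every $v_j$. At each end of the admissible range of $t$, the balls of one color have a common point, and this takes care of an excess of weight of that color. If neither end works, then the two total weights coincide somewhere in between.

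\section{Results on two families of balls}\label{sec:balls}

Fix points $a_1,\dots,a_n$ and $b_1,\dots,b_n$. We call real numbers $R_1,\dots,R_n,S_1,\dots,S_n$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
|a_i-b_j|^2\le R_i+S_j\qquad\text{for all }1\le i,j\le n .
\end{equation}
We think of them as squared radii, and introduce the corresponding powers
\[
P_i(z)=|z-a_i|^2-R_i,\qquad Q_j(z)=|z-b_j|^2-S_j .
\]
The sets $\{P_i\le0\}$ are the \emph{red balls}, and the sets $\{Q_j\le0\}$ are the \emph{blue balls}.

We need a standard minimax fact.

\begin{lem}\label{lem:minimax}
Suppose that each of $f_1,\dots,f_m$ is the sum of a positive multiple of $|z|^2$ and an affine function. If there is no point at which all of them are nonpositive, then $\min_z\sum_i\lambda_if_i(z)>0$ for some $\lambda\in\Delta_m$.
\end{lem}

\begin{proof}
The convex function $f=\max_if_i$ attains its minimum at some point $o$, and $f(o)>0$. Its subdifferential at $o$ contains the origin and is the convex hull of the gradients $\nabla f_i(o)$ with $f_i(o)=f(o)$. Hence $\sum_i\lambda_i\nabla f_i(o)=0$ for some $\lambda\in\Delta_m$ supported on these indices. The convex function $\sum_i\lambda_if_i$ is therefore minimal at $o$, where it equals $f(o)$.
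\end{proof}

\begin{lem}\label{lem:average}
Let $R_i,S_j$ be admissible, and let $\alpha_i,\beta_j\ge0$ have positive sums $\alpha=\sum_i\alpha_i$ and $\beta=\sum_j\beta_j$. Then
\[
\min_z\Bigl(\sum_i\alpha_iP_i(z)+\sum_j\beta_jQ_j(z)\Bigr)\le0
\]
in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha=\beta$;
\item $\alpha\le\beta$ and the blue balls have a common point;
\item $\alpha\ge\beta$ and the red balls have a common point.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
P=\frac1\alpha\sum_i\alpha_iP_i,\qquad Q=\frac1\beta\sum_j\beta_jQ_j,\qquad
\bar a=\frac1\alpha\sum_i\alpha_ia_i,\qquad \bar b=\frac1\beta\sum_j\beta_jb_j .
\]
By~\eqref{eq:admissible},
\[
P_i(z)+Q_j(z)=2\ip{z-a_i}{z-b_j}+|a_i-b_j|^2-R_i-S_j\le2\ip{z-a_i}{z-b_j}.
\]
Averaging with the weights $\alpha_i\beta_j/(\alpha\beta)$ gives $P(z)+Q(z)\le2\ip{z-\bar a}{z-\bar b}$. In particular, $P(\bar b)+Q(\bar b)\le0$, and so
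\begin{equation}\label{eq:excess}
\alpha P(\bar b)+\beta Q(\bar b)\le(\beta-\alpha)\,Q(\bar b).
\end{equation}
This settles case~(i).

The function $Q(z)$ differs from $|z-\bar b|^2$ by a constant, so it is minimal at $\bar b$. In case~(ii), it is nonpositive at a common point of the blue balls. Thus $Q(\bar b)\le0$, and the right-hand side of~\eqref{eq:excess} is nonpositive. Case~(iii) follows by exchanging the colors.
\end{proof}

\begin{cor}\label{cor:shift}
If $R_i,S_j$ are admissible, then there are a point $o$ and a real number $\tau$ such that
\[
|a_i-o|^2\le R_i+\tau\quad\text{and}\quad|b_j-o|^2\le S_j-\tau\qquad\text{for all }i,j .
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:average}(i), every convex combination of the $n^2$ functions $P_i+Q_j$ has a nonpositive minimum. By Lemma~\ref{lem:minimax}, all these functions are nonpositive at some point $o$. Take $\tau=\max_iP_i(o)$.
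\end{proof}

The next statement is the main step. It allows arbitrary positive weights, provided that the radii can be varied.

\begin{prp}\label{prp:path}
Let $L\ge0$, and let $R_i(t),S_j(t)$ be continuous functions on $[0,L]$ whose values are admissible for every $t$. Denote the corresponding powers by $P_i^t,Q_j^t$. Suppose that the blue balls have a common point for $t=0$, and that the red balls have a common point for $t=L$. Then, for any positive continuous functions $x_i(t),y_i(t)$ on $[0,L]$, there are $t\in[0,L]$ and a point $o$ such that
\[
x_i(t)P_i^t(o)+y_i(t)Q_i^t(o)\le0,\qquad 1\le i\le n .
\]
\end{prp}

\begin{proof}
For $t\in[0,L]$ and $\lambda\in\Delta_n$, define
\[
G(t,\lambda)=\min_z\sum_i\lambda_i\bigl(x_i(t)P_i^t(z)+y_i(t)Q_i^t(z)\bigr),
\qquad
H(t,\lambda)=\sum_i\lambda_i\bigl(x_i(t)-y_i(t)\bigr).
\]
The minimized function has the form $c|z|^2-2\ip{w}{z}+e$, where $c>0$, $w$, and $e$ depend continuously on $(t,\lambda)$. Hence $G=e-|w|^2/c$ is continuous. As a minimum of linear functions of $\lambda$, it is also concave in $\lambda$.

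Suppose that the conclusion fails. By Lemma~\ref{lem:minimax}, the convex set
\[
\Omega_t=\{\lambda\in\Delta_n:\ G(t,\lambda)>0\}
\]
is nonempty for every $t$. Apply Lemma~\ref{lem:average} with $\alpha_i=\lambda_ix_i(t)$ and $\beta_i=\lambda_iy_i(t)$, so that $\alpha-\beta=H(t,\lambda)$. By case~(i), the function $H(t,\cdot)$ does not vanish on $\Omega_t$. Since $\Omega_t$ is convex, this function has a constant sign on it, which we denote by $\chi(t)\in\{-1,1\}$.

The function $\chi$ is locally constant. Indeed, fix $t$ and $\lambda\in\Omega_t$. For all $t'$ close to $t$, we have $\lambda\in\Omega_{t'}$, and $H(t',\lambda)$ has the same sign as $H(t,\lambda)$. Therefore $\chi$ is constant on $[0,L]$. But case~(ii) gives $\chi(0)=1$, while case~(iii) gives $\chi(L)=-1$. This is a contradiction.
\end{proof}

\section{Results on max-sum matchings}\label{sec:matchings}

We use the classical duality theorem for the assignment problem, due to Egerv\'ary; see~\cite[Chapter~17]{Sch}. It states that for a real $n\times n$ matrix $(c_{ij})$, the maximum of $\sum_ic_{i\sigma(i)}$ over all permutations equals the minimum of $\sum_iu_i+\sum_jv_j$ over all real $u_i,v_j$ with $c_{ij}\le u_i+v_j$.

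\begin{lem}\label{lem:dual}
Let $p>0$, and let $a_1b_1,\dots,a_nb_n$ be a $p$-maximal matching. There are numbers $u_i,v_j\ge0$ with $\min_iu_i=0$ such that
\[
|a_i-b_j|^p\le u_i+v_j\quad\text{and}\quad|a_i-b_i|^p=u_i+v_i\qquad\text{for all }i,j .
\]
\end{lem}

\begin{proof}
Take an optimal dual solution for $c_{ij}=|a_i-b_j|^p$. The inequalities $c_{ii}\le u_i+v_i$ add up to an equality, so each of them is an equality. Subtract $\min_iu_i$ from every $u_i$ and add it to every $v_j$. Now $u_{i_0}=0$ for some $i_0$, and hence $v_j\ge c_{i_0j}\ge0$.
\end{proof}

\begin{proof}[Proof of inequality~\eqref{eq:powers}]
Take $u_i,v_j$ from Lemma~\ref{lem:dual}, put $L=\min_jv_j$, and fix $\varepsilon>0$. For $t\in[0,L]$, define positive numbers
\[
U_i(t)=u_i+t+\varepsilon,\qquad V_j(t)=v_j-t+\varepsilon,
\]
\[
R_i(t)=\tfrac12\bigl(2U_i(t)\bigr)^{2/p},\qquad S_j(t)=\tfrac12\bigl(2V_j(t)\bigr)^{2/p}.
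\]
We check the assumptions of Proposition~\ref{prp:path}. Since $2/p\ge1$, convexity gives
\[
|a_i-b_j|^2\le\left(\frac{2U_i(t)+2V_j(t)}2\right)^{2/p}\le R_i(t)+S_j(t),
\]
so these numbers are admissible. Choose $i_0$ and $j_0$ with $u_{i_0}=0$ and $v_{j_0}=L$. As $2^{2/p-1}\ge1$, we have for all $i$ and $j$
\[
|a_{i_0}-b_j|^2\le v_j^{2/p}\le S_j(0),\qquad |a_i-b_{j_0}|^2\le(u_i+L)^{2/p}\le R_i(L).
\]
Thus all blue balls contain $a_{i_0}$ for $t=0$, and all red balls contain $b_{j_0}$ for $t=L$.

Apply the proposition with the weights $x_i=R_i^{p/2-1}$ and $y_i=S_i^{p/2-1}$. We obtain a point $o$ and a parameter $t$, which we omit from the notation below. The concave function $r\mapsto r^{p/2}$ lies below its tangent lines, so
\[
|a_i-o|^p\le R_i^{p/2}+\frac p2\,x_iP_i(o),\qquad
|b_i-o|^p\le S_i^{p/2}+\frac p2\,y_iQ_i(o).
\]
Adding these inequalities and using $x_iP_i(o)+y_iQ_i(o)\le0$, we get
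\[
|a_i-o|^p+|b_i-o|^p\le R_i^{p/2}+S_i^{p/2}=2^{1-p/2}(U_i+V_i)=2^{1-p/2}\bigl(|a_i-b_i|^p+2\varepsilon\bigr)
\]
for every $i$. The points $o$ obtained in this way stay bounded as $\varepsilon\to0$, and any of their limit points satisfies~\eqref{eq:powers}.
\end{proof}

\subsection{Optimality of the constants}
The following example completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:powers}.

Let $e_1,e_2$ be orthonormal. Color $\pm e_1$ red and $\pm e_2$ blue. All red-blue distances equal $\sqrt2$, so both red-blue matchings are $p$-maximal. They are congruent, and we consider the one joining $e_1$ to $e_2$ and $-e_1$ to $-e_2$.

Let $o$ be any point. Projecting it onto the span of $e_1,e_2$ does not increase its distances to the four points. By central symmetry, we may therefore assume that $o=x(e_1-e_2)+y(e_1+e_2)$ with $y\ge0$. Then
\[
|o+e_1|^2\,|o+e_2|^2\ge(2x^2+2x+1)(2x^2-2x+1)=4x^4+1\ge1 .
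\]
The inequality of arithmetic and geometric means now yields
\[
|o+e_1|^p+|o+e_2|^p\ge2=2^{1-p/2}\,|e_1-e_2|^p .
\]
Hence no smaller constant works in~\eqref{eq:powers}.

\begin{rem}\label{rem:range}
Inequality~\eqref{eq:powers} fails for $p>2$. Take a triangle $zab$ with $|a-z|=|b-z|=1$ and $|a-b|^p=2$. Let the red points be $a,z$ and the blue points be $b,z$. The matching $ab,\,zz$ is $p$-maximal. Its second edge forces $o=z$, and then its first edge requires $2\le2^{2-p/2}$.
\end{rem}

\subsection{A weighted version}
For $\mu,\nu\in\Delta_n$, a \emph{coupling} of $\mu$ and $\nu$ is a nonnegative $n\times n$ matrix with row sums $\mu_i$ and column sums $\nu_j$.

\begin{cor}\label{cor:weighted}
For any points $a_1,\dots,a_n,b_1,\dots,b_n$ of a Euclidean space and any $\mu,\nu\in\Delta_n$, there are a point $o$ and a coupling $\pi$ of $\mu$ and $\nu$ such that
\[
\sum_i\mu_i|a_i-o|+\sum_j\nu_j|b_j-o|\le\sqrt2\sum_{i,j}\pi_{ij}|a_i-b_j| .
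\]
\end{cor}

\begin{proof}
First suppose that all $\mu_i,\nu_j$ are integer multiples of $1/N$. Take $N\mu_i$ copies of $a_i$ and $N\nu_j$ copies of $b_j$, and choose a max-sum red-blue matching of these points. Let $N\pi_{ij}$ be the number of its edges joining a copy of $a_i$ to a copy of $b_j$. Summing the inequalities of Theorem~\ref{thm:main} over the edges proves the claim.

In general, approximate $\mu$ and $\nu$ by rational probability vectors. The resulting couplings and points $o$ stay bounded, so we may pass to a convergent subsequence.
\end{proof}

\section{The distance between normal matrices}\label{sec:matrices}

In this section, $e_1,\dots,e_n$ and $f_1,\dots,f_n$ are orthonormal bases of $\C^n$ with $Ae_i=a_ie_i$ and $Bf_j=b_jf_j$. Both proofs start from the identity
\[
A-B=(A-oI)-(B-oI),\qquad o\in\C,
\]
which also underlies the bound of~\cite{OS}. Here the point $o$ will depend on the singular value, or on the Ky Fan norm, being estimated.

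\subsection{Ky Fan and Orlicz norms}

\begin{proof}[Proof of Theorem~\ref{thm:kyfan}]
Write $s_l=s_l(A-B)$. Choose orthonormal bases $\xi_1,\dots,\xi_n$ and $\eta_1,\dots,\eta_n$ with $(A-B)\xi_l=s_l\eta_l$. For each $l$, define $\mu^l,\nu^l\in\Delta_n$ by
\[
\mu_i^l=\frac{|\ip{\xi_l}{e_i}|^2+|\ip{\eta_l}{e_i}|^2}2,\qquad
\nu_j^l=\frac{|\ip{\xi_l}{f_j}|^2+|\ip{\eta_l}{f_j}|^2}2 .
\]
For every $o\in\C$,
\[
|\ip{(A-oI)\xi_l}{\eta_l}|\le\sum_i|a_i-o|\,|\ip{\xi_l}{e_i}|\,|\ip{\eta_l}{e_i}|\le\sum_i\mu_i^l|a_i-o|,
\]
and similarly for $B$. Consequently,
\[
s_l=\ip{(A-B)\xi_l}{\eta_l}\le\sum_i\mu_i^l|a_i-o|+\sum_j\nu_j^l|b_j-o| .
\]
By Corollary~\ref{cor:weighted}, some coupling $\pi^l$ of $\mu^l$ and $\nu^l$ satisfies $s_l\le\sqrt2\sum_{i,j}\pi^l_{ij}|a_i-b_j|$. Put $\pi=\pi^1+\dots+\pi^k$. The monotonicity of $\varphi$ and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\sum_{1\le l\le k}\varphi(s_l)\le\sum_{i,j}\pi_{ij}\,\varphi\bigl(\sqrt2\,|a_i-b_j|\bigr).
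\end{equation}

The entries of $\pi$ are nonnegative and add up to $k$. By Bessel's inequality, its row and column sums are at most $1$. Such matrices are the flows of value $k$ in a bipartite network with unit capacities. By the integrality of flow polytopes, $\pi$ is a convex combination of incidence matrices of matchings with $k$ edges. So the right-hand side of~\eqref{eq:jensen} is at most the sum of $\varphi(\sqrt2\,|a_i-b_j|)$ over the edges of one such matching. Extend this matching to a permutation $\sigma$. As $\varphi$ is nondecreasing, that sum is at most $\sum_{l\le k}\varphi(\sqrt2\,s_l(D_\sigma))$, which proves the inequality.

The choice $\varphi(x)=x$ gives the bound for the Ky Fan norms. For the Orlicz norm defined by $\psi$, let $c$ exceed the norms of all the matrices $D_\sigma$. Taking $k=n$ and $\varphi(x)=\psi\bigl(x/(\sqrt2\,c)\bigr)$ shows that the norm of $A-B$ is at most $\sqrt2\,c$.

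Finally, let $n\ge2k$. Let $A$ and $B$ be the direct sums of $k$ copies of
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
respectively, padded with zeros. The eigenvalues of $A$ lie in $\{0,\pm1\}$ and those of $B$ in $\{0,\pm\mathrm i\}$. Hence $\|D_\sigma\|_{(k)}\le\sqrt2\,k$ for every $\sigma$, whereas $\|A-B\|_{(k)}=2k$.
\end{proof}

\begin{rem}
This proof uses Corollary~\ref{cor:weighted} only in the plane, where it also follows from Proposition~\ref{prp:planar}. The no-dimensional statement gives the same bound for commuting tuples; see~\cite{BES} for the operator norm in that setting.

Let $(A_1,\dots,A_d)$ and $(B_1,\dots,B_d)$ be two commuting tuples of Hermitian $n\times n$ matrices, with joint eigenvalues $a_i,b_j\in\R^d$ and orthonormal joint eigenvectors $e_i,f_j$. Let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian unitary $N\times N$ matrices, and put $T=\sum_m(A_m-B_m)\otimes\gamma_m$. Write a unit eigenvector of $T$ as $\xi=\sum_ie_i\otimes g_i=\sum_jf_j\otimes h_j$. The matrix $\sum_mz_m\gamma_m$ has norm $|z|$ for $z\in\R^d$, so
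\[
|\ip{T\xi}{\xi}|\le\sum_i|g_i|^2|a_i-o|+\sum_j|h_j|^2|b_j-o|\qquad\text{for every }o\in\R^d .
\]
Over an orthonormal eigenbasis of $T$, each of the weights $|g_i|^2$ and $|h_j|^2$ adds up to $N$. Repeating the argument with $\pi=(\pi^1+\dots+\pi^{kN})/N$, we obtain
\[
\frac1N\sum_{1\le l\le kN}\varphi\bigl(s_l(T)\bigr)\le\max_M\sum_{ij\in M}\varphi\bigl(\sqrt2\,|a_i-b_j|\bigr),
\]
where $M$ runs over the red-blue matchings with $k$ edges.
\end{rem}

\subsection{Arbitrary unitarily invariant norms}
The idea of controlling the $k$ heaviest edges of a matching for all $k$ at once, by maximizing a sum of powers, is due to Hassin and Rubinstein~\cite{HR}. We combine it with Corollary~\ref{cor:shift}.

\begin{proof}[Proof of Theorem~\ref{thm:allnorms}]
Relabel the eigenvalues so that $\sigma$ is the identity and the numbers $d_i=|a_i-b_i|$ are nonincreasing. Ky Fan's dominance principle~\cite[Theorem~IV.2.2]{Bha} says that an inequality between two matrices that holds in all Ky Fan norms holds in all unitarily invariant norms. It therefore suffices to fix $k$ and prove that
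\begin{equation}\label{eq:goal}
\|A-B\|_{(k)}\le2^{3/4}(d_1+\dots+d_k).
\end{equation}

Take $u_i,v_j$ from Lemma~\ref{lem:dual} with $p=4$. Put $\delta=d_k$ and
\[
u_i'=\max\{u_i-\delta^4,0\},\qquad v_j'=\max\{v_j-\delta^4,0\},
\]
\[
R_i=\sqrt{2\delta^4+u_i'}-\frac{\delta^2}{\sqrt2},\qquad
S_j=\sqrt{2\delta^4+v_j'}-\frac{\delta^2}{\sqrt2}.
\]
By concavity, $\sqrt{c+x+y}\le\sqrt{c+x}+\sqrt{c+y}-\sqrt c$ for $c,x,y\ge0$. Hence
\[
|a_i-b_j|^2\le\sqrt{u_i+v_j}\le\sqrt{2\delta^4+u_i'+v_j'}\le R_i+S_j ,
\]
that is, $R_i,S_j$ are admissible. Let $o\in\C$ and $\tau\in\R$ be given by Corollary~\ref{cor:shift}.

For $i>k$, we have $u_i+v_i=d_i^4\le\delta^4$, and so $u_i'=v_i'=0$. Thus $R_1,\dots,R_k$ are the $k$ largest of the numbers $R_i$, and $S_1,\dots,S_k$ are the $k$ largest of the numbers $S_j$. The singular values of $A-oI$ are $|a_i-o|\le\sqrt{R_i+\tau}$, and those of $B-oI$ are $|b_j-o|\le\sqrt{S_j-\tau}$. By the triangle inequality,
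\begin{equation}\label{eq:split}
\|A-B\|_{(k)}\le\sum_{1\le i\le k}\Bigl(\sqrt{R_i+\tau}+\sqrt{S_i-\tau}\Bigr)\le\sum_{1\le i\le k}\sqrt{2(R_i+S_i)} .
\end{equation}

Now let $i\le k$, so that $d_i\ge\delta$. Since $u_i$ and $v_i$ are nonnegative with sum $d_i^4$, we have $u_i'+v_i'\le d_i^4-\delta^4$. Therefore
\[
R_i+S_i\le\sqrt{2(4\delta^4+u_i'+v_i')}-\sqrt2\,\delta^2
\le\sqrt2\left(\sqrt{d_i^4+3\delta^4}-\delta^2\right)\le\sqrt2\,d_i^2,
\]
where the last step uses $d_i^4+3\delta^4\le(d_i^2+\delta^2)^2$. Substituting this into~\eqref{eq:split} gives~\eqref{eq:goal}.
\end{proof}

\end{document}
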